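\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\hr}{\hat\rho}
\newcommand{\Tri}{\mathcal{T}}

\title{The Jacobi identity in representation algebras\\ via group-like points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Massuyeau and Turaev proved that a Gerstenhaber Fox pairing in a cocommutative
graded Hopf algebra $A$ and a trace-like element of a commutative Hopf algebra
$B$ induce a Gerstenhaber bracket in the representation algebra $A_B$. We give a
short self-contained proof, valid over any commutative ring and in any degree.
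It treats $A$ as a group algebra and expresses the Jacobiator through the Cartan
3-tensor. The trace-like element plays no role in this computation, so the
theorem extends to all balanced biderivations in $B$.
\end{abstract}

\section{Introduction}

A cocommutative graded Hopf algebra $A$ and a commutative ungraded Hopf algebra
$B$ determine a commutative graded algebra $A_B$, the \emph{representation
algebra} of Massuyeau and Turaev \cite{MT}. For instance, a group $\Gamma$ and an
affine group scheme $G$ give in this way the algebra of functions on
$\Hom(\Gamma,G)$. An antisymmetric Fox pairing $\rho$ in $A$ and a balanced
biderivation $\bullet$ in $B$ induce a bracket in $A_B$. The main theorem of
\cite{MT}, Theorem~9.1, says that this bracket satisfies the Jacobi identity if
$\rho$ is Gerstenhaber and $\bullet$ comes from a trace-like element $t\in B$.
Its proof is a computation of several pages in Sweedler's notation, with signs at
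each step and with iterated coproducts of $t$ having up to twelve factors.

Our aim is a short proof of this theorem, which moreover applies to every
balanced biderivation. The coalgebra maps into $A$ form a group, and linear
identities can be tested on these \emph{group-like points}. In terms of such
points, the bracket is a product of three factors. The Leibniz rule therefore
splits an iterated bracket into three terms. Two of them cancel in the cyclic sum,
and the third is a combination of conjugates of the Cartan 3-tensor $\phi$ of
$\bullet$. The Gerstenhaber condition makes the cyclic sum of the conjugating
elements vanish modulo diagonal translations, and these leave $\phi$ fixed. We
also construct the bracket anew, so that no result of \cite{MT} is assumed.

The tools are classical. Testing on group-like points is the Yoneda lemma, and
its use to absorb signs is akin to the ``even rules'' of \cite{DM}. The tensor
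notation is that of $r$-matrix brackets \cite{FT}, which Fock and Rosly \cite{FR}
applied to moduli spaces. For surface groups, formulas for the bracket in terms of
intersections and an invariant symmetric tensor are due to Li-Bland and \v Severa
\cite{LS} and to Nie \cite{Ni}, and the role of $\phi$ is known from
quasi-Poisson geometry \cite{AKM}. The idea of computing the Jacobiator from a
triple bracket is Van den Bergh's \cite{VdB}, and the cancellation of two of the
three terms also occurs in \cite[Lemma~9.2]{MT}. Related results were obtained by
Turaev \cite{Tu} for coalgebras with cyclic forms, by Naef \cite{Na} for free Lie
algebras, and by Olshanski--Safonkin \cite{OS} and Arthamonov--Fairon \cite{AF}
for orthogonal and symplectic groups. We know of no proof of the general theorem
other than that of \cite{MT}.

After recalling the definitions (Section~\ref{prelim}), we introduce group-like
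points (Section~\ref{points}) and use them to construct the bracket
(Section~\ref{brackets}). The main theorem is stated and proved in
Section~\ref{jacobi}.

All modules, algebras and coalgebras are taken over an arbitrary commutative
ring~$\kk$, and all gradings are by $\mathbb Z$.

\section{Preliminaries}\label{prelim}

We fix notation and collect the definitions of \cite{MT} that enter the theorem.

\subsection{Conventions}
Fix an integer $n$. For homogeneous elements, $|u|$ is the degree,
$|u|_n=|u|+n$, and $|uv|=|u|+|v|$. Tensor products of homogeneous linear maps and
the flip $\tau$ obey the Koszul rules
\begin{equation}\label{koszul}
(L\otimes L')(u\otimes v)=(-1)^{|L'||u|}L(u)\otimes L'(v),\qquad
\tau(u\otimes v)=(-1)^{|u||v|}v\otimes u .
\end{equation}
On a tensor cube, we define operators $P$ and $E$ by
\[
P(u\otimes v\otimes w)=(-1)^{|w||uv|}\,w\otimes u\otimes v,\qquad
E(u\otimes v\otimes w)=(-1)^{n|v|_n}\,u\otimes v\otimes w .
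\]
Then $E^2=\id$, and $P_n=EPE$ is the $n$-graded cyclic permutation
$u\otimes v\otimes w\mapsto(-1)^{|w|_n|uv|}\,w\otimes u\otimes v$.

From now on, $A$ is a cocommutative graded Hopf algebra and $B$ is a commutative
ungraded Hopf algebra. In both, $\varepsilon$ is the counit and $s$ is the
antipode, which is an involution. We use Sweedler's notation
$\Delta(b)=b'\otimes b''=b^{(1)}\otimes b^{(2)}$. The letters
$\alpha,\beta,\gamma$ denote homogeneous elements of $A$, and $b,c,d$ denote
elements of $B$.

\subsection{Representation algebras and brackets}\label{rep}
The commutative graded algebra $A_B$ has generators $\alpha_b$ of degree
$|\alpha|$, bilinear in $\alpha$ and $b$, and relations
\begin{align}
(\alpha\beta)_b&=\alpha_{b'}\,\beta_{b''}, & (1_A)_b&=\varepsilon(b),\label{relA}\\
\alpha_{bc}&=\alpha'_b\,\alpha''_c, & \alpha_{1_B}&=\varepsilon(\alpha).\label{relB}
\end{align}
An \emph{$n$-graded bracket} in $A_B$ is a bilinear operation of degree $n$
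satisfying the Leibniz rules
\begin{align*}
\{f,gh\}&=\{f,g\}h+(-1)^{|f|_n|g|}g\{f,h\},\\
\{fg,h\}&=f\{g,h\}+(-1)^{|g||h|_n}\{f,h\}g .
\end{align*}
It is \emph{antisymmetric} if $\{f,g\}=-(-1)^{|f|_n|g|_n}\{g,f\}$. An
antisymmetric bracket is \emph{Gerstenhaber of degree $n$} if its Jacobiator
\[
\Jac(f,g,h)=\{\{f,g\},h\}+(-1)^{|f|_n|gh|}\{\{g,h\},f\}
+(-1)^{|h|_n|fg|}\{\{h,f\},g\}
\]
vanishes. (The cyclic sum in \cite[Section 6.1]{MT} is
$-(-1)^{|f|_n|h|_n}\Jac(f,g,h)$.) By antisymmetry, $\Jac(f,g,-)$ is the
derivation $\{\{f,g\},-\}$ minus the graded commutator of the derivations
$\{f,-\}$ and $\{g,-\}$. Since $\Jac$ is also invariant under $P_n$, it vanishes
as soon as it vanishes on triples of generators.

\subsection{Fox pairings}
A \emph{Fox pairing of degree $n$} is a bilinear map $\rho:A\times A\to A$ of
degree $n$ with
\[
\rho(\alpha,\beta\gamma)=\rho(\alpha,\beta)\gamma+\varepsilon(\beta)\rho(\alpha,\gamma),
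\qquad
\rho(\alpha\beta,\gamma)=\rho(\alpha,\gamma)\varepsilon(\beta)+\alpha\rho(\beta,\gamma).
\]
It is \emph{antisymmetric} if
$\rho(\alpha,\beta)=-(-1)^{|\alpha|_n|\beta|_n}s\rho(s(\beta),s(\alpha))$. For such
a $\rho$, define an endomorphism $\digamma$ of $A^{\otimes3}$ by
\begin{equation}\label{digamma}
\digamma(\alpha\otimes\beta\otimes\gamma)=(-1)^{\kappa}\,
\beta's(\omega')\alpha'\otimes\gamma's(\nu')\omega''\otimes\nu'',
\end{equation}
where $\omega=\rho(\alpha'',\beta'')$, $\nu=\rho(\omega''',\gamma'')$, and
\[
\kappa=|\beta'||\alpha|_n+|\gamma'||\alpha''\beta''|
+|\alpha'\gamma'||\omega'|+|\omega''||\nu'| .
\]
The \emph{tritensor map} of $\rho$ is $\Tri=\sum_{i=0}^2P^i\digamma P_n^{-i}$, and
$\rho$ is \emph{Gerstenhaber} if $\Tri=0$.

\subsection{Balanced biderivations}
A \emph{derivation} of $B$ with values in a module is a linear map $\mu$ such
that $\mu(bc)=\varepsilon(b)\mu(c)+\varepsilon(c)\mu(b)$. It satisfies $\mu(1)=0$
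and $\mu s=-\mu$. A \emph{balanced biderivation} is a bilinear form
$\bullet:B\times B\to\kk$ which is a derivation in each variable and satisfies
\begin{equation}\label{balanced}
(b\bullet c'')\,s(c')c'''=(c\bullet b'')\,b's(b''').
\end{equation}
Applying $\varepsilon$ shows that $\bullet$ is symmetric.

Let $I=\ker(\varepsilon)\subset B$ and let $p:B\to I/I^2$ send $b$ to the class of
$b-\varepsilon(b)$. An element $t\in B$ is \emph{trace-like} if
$t'\otimes t''=t''\otimes t'$ and if $\mu\mapsto\mu(t')p(t'')$ is an isomorphism
from the module of derivations $B\to\kk$ onto $I/I^2$. In this case, let $\bar b$
be the derivation corresponding to $p(b)$, and set $b\bullet_tc=\bar b(c)$. The
next lemma is taken from \cite[Lemma 7.2]{MT}, whose argument we condense. It
serves only to show that our statement contains that of \cite{MT}.

\begin{lemma}\label{trace}
For a trace-like $t$, the form $\bullet_t$ is a balanced biderivation.
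\end{lemma}

\begin{proof}
The map $p$ is a derivation, so $\bullet_t$ is a biderivation. Any derivation
$\mu:B\to B$ factors through $p$, so $\mu(b)=\bar b(t')\mu(t'')=(\bar b\mu)(t)$,
the product being taken in the convolution algebra $\Hom(B,B)$. Evaluation at $t$
is a trace on this algebra. The element $\iota=\id_B$ and its inverse $s$ are
algebra homomorphisms, so conjugation by $\iota^{\pm1}$ preserves derivations.
Hence
\[
(\iota^{-1}\bar b\,\iota)(c)=(\bar c\,\iota^{-1}\bar b\,\iota)(t)
=(\bar b\,\iota\,\bar c\,\iota^{-1})(t)=(\iota\,\bar c\,\iota^{-1})(b),
\]
which is \eqref{balanced}.
\end{proof}

\section{Group-like points}\label{points}

We explain how to compute in $A$ as in a group algebra. In the rest of the paper,
$\rho$ is an antisymmetric Fox pairing of degree $n$ in $A$, and $\bullet$ is a
balanced biderivation in $B$.

\subsection{Points and linearization}
Let $D$ be a cocommutative graded coalgebra. A \emph{point of degree $k$} of a
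graded module $M$ is a linear map $u:D\to M$ of degree $k$. Statements about
points are meant for all $D$. The points span a graded module $M(D)$, and an
element $m\in M$ is viewed as the point $\delta\mapsto\varepsilon(\delta)m$.
Homogeneous linear maps act on points by composition, and the tensor product of
two points is the point
\[
(u\otimes v)(\delta)=(-1)^{|v||\delta'|}\,u(\delta')\otimes v(\delta'').
\]
This product is associative and obeys both rules \eqref{koszul}, the second one
because $D$ is cocommutative. Therefore an identity between linear maps built by
composition, tensor products and flips reads the same on points as on elements.
In particular, $A(D)$ is a graded algebra and $A_B(D)$ is a commutative graded
algebra.

A point $x$ of $A$ is \emph{group-like} if it has degree $0$,
$\Delta(x)=x\otimes x$ and $\varepsilon(x)=1$. Group-like points form a group,
with $x^{-1}=s(x)$. For $D=A^{\otimes k}$, the $k$ projections
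$\varepsilon\otimes\dots\otimes\id\otimes\dots\otimes\varepsilon$ are group-like;
we call them the \emph{generic points}.

\begin{lemma}\label{yoneda}
Two homogeneous linear maps $A^{\otimes k}\to M$ that agree on all tensor products
of $k$ group-like points are equal, and so agree on all points.
\end{lemma}

\begin{proof}
The tensor product of the generic points is the identity of $A^{\otimes k}$.
\end{proof}

An expression formed from group-like points $x,y,\dots$ by linear maps and tensor
products is the value of a linear map at $x\otimes y\otimes\cdots$. Indeed,
repetitions of a variable are produced by $\Delta$, omissions by $\varepsilon$,
and inverses by $s$. This linear map is the same expression in the generic
points. So we may define linear maps by their values at group-like points.

Lemma~\ref{yoneda} also gives the following rule, which we call
\emph{linearization}: if a formula holds for all group-like points, and the
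variable $w$ occurs exactly once in each term, then it holds for an arbitrary
point $w$. In our applications, each operation of non-zero degree will have $w$
inside its argument. As the other variables have degree $0$, the rules
\eqref{koszul} then introduce no sign.

\subsection{Operations of degree $n$}
Given $\rho$ and an antisymmetric $n$-graded bracket, we define linear maps of
degree $n$ on $A\otimes A$ and $A_B\otimes A_B$ by
\[
\hr(\alpha,\beta)=(-1)^{n|\alpha|}\rho(\alpha,\beta),\qquad
\br fg=(-1)^{n|f|}\{f,g\},
\]
where on the left a comma stands for $\otimes$. The axioms now become identities
between linear maps. For example, if $m$ is the multiplication, then the second
Fox rule and the antisymmetry of $\rho$ read
\[
\hr\,(m\otimes\id)=\hr\,(\id\otimes\varepsilon\otimes\id)+m(\id\otimes\hr),
\qquad \hr\,\tau=-(-1)^ns\hr\,(s\otimes s).
\]
Thus the axioms pass to points. For points $f,g,h$ of $A_B$, we get
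\begin{equation}\label{leibniz}
\begin{aligned}
\br gf&=-(-1)^{n+|f||g|}\br fg,\\
\br{fg}h&=(-1)^{|g||h|}\br fh\,g+(-1)^{n|f|}f\br gh .
\end{aligned}
\end{equation}
For group-like $x,y,z$, we get
\begin{equation}\label{fox}
\hr(x,yz)=\hr(x,y)z+\hr(x,z),\qquad \hr(xy,z)=\hr(x,z)+x\hr(y,z).
\end{equation}
Hence $\hr(1,y)=\hr(x,1)=0$, $\hr(x^{-1},y)=-x^{-1}\hr(x,y)$ and
$\hr(x,y^{-1})=-\hr(x,y)y^{-1}$. The antisymmetry of $\rho$ therefore gives
\begin{equation}\label{anti}
s\hr(y,x)=-(-1)^n\,x^{-1}\hr(x,y)\,y^{-1}.
\end{equation}

\subsection{Tensor notation}
Let $H=\bigoplus_k\Hom(B^{\otimes3},(A_B)^k)$, a graded algebra under
convolution. Its points are linear maps $B^{\otimes3}\to A_B(D)$, again multiplied
by convolution. We call the three factors of $B^{\otimes3}$ the \emph{legs}, and
define elements of $H$ by
\begin{align*}
\alpha_1(b\otimes c\otimes d)&=\alpha_b\,\varepsilon(c)\varepsilon(d),\\
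\Omega_{12}(b\otimes c\otimes d)&=(b\bullet c)\,\varepsilon(d),\\
r_{12}(\alpha)(b\otimes c\otimes d)&=(b''\bullet c)\,\alpha_{b's(b''')}\,\varepsilon(d).
\end{align*}
Renumbering the legs gives $\alpha_i$, $\Omega_{ij}=\Omega_{ji}$ and
$r_{ij}(\alpha)$ for $i\neq j$. The maps $r_{ij}:A\to H$ are linear, and the maps
$\alpha\mapsto\alpha_i$ are algebra homomorphisms by \eqref{relA}. Since $A_B$ is
commutative, a point $x_i$ of degree $0$ commutes with every point of $H$ that
does not involve the leg $i$, that is, which evaluates this leg by $\varepsilon$.
The \emph{Cartan tensor} of $\bullet$ is the commutator
$\phi=[\Omega_{12},\Omega_{23}]\in H$.

\begin{lemma}\label{omega}
Let $x,y$ be group-like points, and let $w$ be any point of $A$.
\begin{enumerate}
\item[\rm(i)] $r_{12}(x)=x_1\Omega_{12}\,x_1^{-1}=x_2^{-1}\Omega_{12}\,x_2$.
\item[\rm(ii)] $r_{12}(xwy)=x_1y_2^{-1}\,r_{12}(w)\,x_1^{-1}y_2$ and
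$r_{21}(w)=r_{12}(s(w))$.
\item[\rm(iii)] $\phi$ commutes with $x_1x_2x_3$ and is invariant under cyclic
renumbering of the legs.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{relB}, the map $b\mapsto x_b$ is an algebra homomorphism $B\to A_B(D)$.
So its convolution inverse is $b\mapsto x_{s(b)}$, which gives the first equality
in (i). The second is obtained by applying this homomorphism to \eqref{balanced}.
For group-like $w$, claim (ii) follows from (i); the general case follows by
linearization.

By (i), $x_1x_2x_3$ commutes with every $\Omega_{ij}$, hence with $\phi$. Finally,
applying the derivation $-\bullet d$ to \eqref{balanced} gives
\[
(b\bullet c')(c''\bullet d)-(c'\bullet d)(b\bullet c'')
=(b'\bullet d)(b''\bullet c)-(b'\bullet c)(b''\bullet d),
\]
that is, $[\Omega_{12},\Omega_{23}]=[\Omega_{31},\Omega_{12}]$.
\end{proof}

\section{Brackets in representation algebras}\label{brackets}

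We reprove \cite[Theorem 6.1]{MT}, which defines the bracket, and put this bracket
in tensor form. For points $U,V$ of $H$ involving disjoint sets of legs, we write
$\br UV$ for the entrywise bracket $\xi\mapsto\br{U(\xi')}{V(\xi'')}$, where
$\xi\in B^{\otimes3}$.

\begin{theor}\label{exist}
There is a unique $n$-graded bracket in $A_B$ such that
\begin{equation}\label{formula}
\{\alpha_b,\beta_c\}=(-1)^{|\alpha''||\beta'|_n}\,(c''\bullet b^{(2)})\,
\rho(\alpha',\beta')_{s(b^{(3)})b^{(1)}}\;\alpha''_{b^{(4)}}\,\beta''_{c'} .
\end{equation}
It is antisymmetric and, for group-like points $x,y$ and $i\neq j$, it satisfies
\begin{equation}\label{tensor}
\br{x_i}{y_j}=y_j\;r_{ij}(\hr(x,y))\;x_i .
\end{equation}
\end{theor}

\begin{proof}
Uniqueness is clear. Let $S$ be the free commutative graded algebra on
$A\otimes B$, with generators again written $\alpha_b$, so that $A_B$ is the
quotient of $S$ by \eqref{relA} and \eqref{relB}. Formula \eqref{formula} extends
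uniquely to a pairing $S\times S\to A_B$ satisfying the Leibniz rules. Set
\[
\Pi_{ij}(x,y)=y_j\;r_{ij}(\hr(x,y))\;x_i .
\]
The value of $\Pi_{12}(x,y)$ at $b\otimes c\otimes1$ is the point
\[
(b^{(2)}\bullet c'')\;\hr(x,y)_{b^{(1)}s(b^{(3)})}\;x_{b^{(4)}}\,y_{c'} .
\]
For generic $x,y$, this point takes $\alpha\otimes\beta$ to the right-hand side of
\eqref{formula} with the exponent replaced by $|\alpha''||\beta'|+n|\alpha'|$.
The latter is congruent to $|\alpha''||\beta'|_n+n|\alpha|$ modulo $2$. Thus
\[
\Pi_{12}(x,y)(b\otimes c\otimes1)=\br{x_b}{y_c}
\]
for generic, hence for all, group-like $x,y$. This will give \eqref{tensor} once
the pairing descends to $A_B$.

By the Leibniz rules, it now suffices to check that the pairing is antisymmetric
on generators, and that each relation in \eqref{relA}, \eqref{relB}, placed in the
first argument, pairs to zero with each generator. By Lemma~\ref{yoneda}, we may
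do so on group-like points.

Antisymmetry follows from \eqref{anti} and Lemma~\ref{omega}(ii):
\[
\Pi_{21}(y,x)=x_1\,r_{12}(s\hr(y,x))\,y_2
=-(-1)^nx_1\,r_{12}\big(x^{-1}\hr(x,y)y^{-1}\big)\,y_2=-(-1)^n\,\Pi_{12}(x,y).
\]
By \eqref{fox} and Lemma~\ref{omega}(ii), we have $\Pi_{12}(1,z)=0$ and
\[
\Pi_{12}(xy,z)=\Pi_{12}(x,z)\,y_1+x_1\,\Pi_{12}(y,z).
\]
The last equality says that $\br{(xy)_b}{z_d}=\br{x_{b'}y_{b''}}{z_d}$, so the
relations \eqref{relA} are respected.

By \eqref{balanced}, $r_{12}(\alpha)(b\otimes d\otimes1)=(b\bullet
d'')\,\alpha_{s(d')d'''}$, which is a derivation in $b$. So, for fixed $x,z,d$, we
have $\br{x_b}{z_d}=\mu(b')\,x_{b''}$ for a derivation $\mu:B\to A_B(D)$. As
$b\mapsto x_b\in A_B(D)$ is an algebra homomorphism, we get
$\br{x_{1_B}}{z_d}=0$ and
\[
\br{x_{bc}}{z_d}=\br{x_b}{z_d}\,x_c+x_b\,\br{x_c}{z_d}=\br{x_bx_c}{z_d}.
\]
So the relations \eqref{relB} are respected too.
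\end{proof}

\section{The Jacobi identity}\label{jacobi}

We prove the main theorem by computing both the Jacobiator and the tritensor map
from a single tensor $\theta$.

\subsection{The main theorem}

\begin{theor}\label{main}
Let $A$ be a cocommutative graded Hopf algebra with an antisymmetric Fox pairing
$\rho$ of degree $n$. Let $B$ be a commutative ungraded Hopf algebra with a
balanced biderivation $\bullet$. If $\rho$ is Gerstenhaber, then the bracket
\eqref{formula} in $A_B$ is Gerstenhaber of degree $n$.
\end{theor}

By Lemma~\ref{trace}, we may take $\bullet=\bullet_t$ for any trace-like $t\in B$.
This case is \cite[Theorem 9.1]{MT}.

We derive the theorem from a lemma which does not assume $\rho$ to be
Gerstenhaber. Define linear maps $\Phi,\Psi:A^{\otimes3}\to H$,
$\partial:A^{\otimes3}\to A^{\otimes3}$ and
$\lambda:A^{\otimes2}\to A^{\otimes2}$ by their values at group-like points:
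\begin{align*}
\Phi(x\otimes y\otimes z)&=(x_1y_2z_3)^{-1}\,\phi\;x_1y_2z_3, &
\Psi(x\otimes y\otimes z)&=\Phi(x\otimes1\otimes y^{-1}),\\
\partial(x\otimes y\otimes z)&=y^{-1}x\otimes z^{-1}y\otimes x^{-1}z, &
\lambda(x\otimes y)&=x\otimes\hr(x,y).
\end{align*}
Thus $\lambda=(\id\otimes\hr)(\Delta\otimes\id)$, and $\partial$ commutes with
$P$. Since $\phi$ commutes with $y_1y_2y_3$, we have
$\Phi(x\otimes y\otimes z)=\Phi(y^{-1}x\otimes1\otimes y^{-1}z)$, that is,
\begin{equation}\label{factor}
\Phi=\Psi\partial .
\end{equation}
For group-like points $x,y,z$, set
\begin{align*}
G(x,y,z)&=x\otimes\lambda\big(\hr(x,y)\otimes z\big),\\
\theta&=G(x,y,z)+P\,G(y,z,x)+P^2\,G(z,x,y),\\
J&=\br{\br{x_1}{y_2}}{z_3}+\br{\br{y_2}{z_3}}{x_1}+\br{\br{z_3}{x_1}}{y_2}.
\end{align*}

\begin{lemma}\label{key}
For all group-like points $x,y,z$,
\begin{align}
J&=x_1y_2z_3\;\Phi(\theta),\label{J}\\
\Tri E(x\otimes y\otimes z)&=(y\otimes z\otimes x)\;\partial(\theta).\label{T}
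\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Tri=0$. As $y\otimes z\otimes x$ is invertible, \eqref{T} gives
$\partial(\theta)=0$. Then $J=0$ by \eqref{factor} and \eqref{J}.

For $f,g,h\in A_B$, we have $\br{\br fg}h=(-1)^{n|g|_n}\{\{f,g\},h\}$. Since
$EP^{-i}=P_n^{-i}E$, it follows that
\[
J(b\otimes c\otimes d)=(\Jac\circ E)(x_b\otimes y_c\otimes z_d).
\]
Taking generic $x,y,z$, we obtain $\Jac(\alpha_b,\beta_c,\gamma_d)=0$ for all
generators. By Section~\ref{rep}, $\Jac=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We first prove \eqref{J}. For points $U,V$ of $H$ not involving the third leg,
\eqref{leibniz} gives
\[
\br{UV}{z_3}=\br U{z_3}\,V+(-1)^{n|U|}\,U\br V{z_3}.
\]
Put $R_{12}=r_{12}(\hr(x,y))$, $R_{23}=r_{23}(\hr(y,z))$ and
$R_{31}=r_{31}(\hr(z,x))$. Apply this rule to $\br{x_1}{y_2}=y_2R_{12}x_1$, and
use \eqref{tensor} together with $\br{x_1}{z_3}=-(-1)^n\br{z_3}{x_1}$. We obtain
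\begin{equation}\label{three}
\br{\br{x_1}{y_2}}{z_3}
=z_3R_{23}\,y_2R_{12}\,x_1-y_2R_{12}\,x_1R_{31}\,z_3+y_2\br{R_{12}}{z_3}\,x_1 .
\end{equation}
The cyclic substitution $(x,1)\mapsto(y,2)\mapsto(z,3)\mapsto(x,1)$ carries the
second product on the right to the first. So these two terms cancel in the cyclic
sum $J$.

To compute the last term, let $w$ be group-like and let $v=\hr(w,z)$. By
\eqref{tensor} and the Leibniz rule,
\[
\br{w_2}{z_3}=z_3\,r_{23}(v)\,w_2,\qquad
\br{w_2^{-1}}{z_3}=-w_2^{-1}z_3\,r_{23}(v).
\]
Since $r_{12}(w)=w_2^{-1}\Omega_{12}w_2$ and $\Omega_{12}$ has scalar values, we
get
\[
\br{r_{12}(w)}{z_3}=z_3\,w_2^{-1}\,[\Omega_{12},r_{23}(v)]\,w_2 .
\]
For a group-like point $u$, Lemma~\ref{omega}(i) gives
$[\Omega_{12},r_{23}(u)]=u_3^{-1}\phi\,u_3$, and so
\[
w_2^{-1}\,[\Omega_{12},r_{23}(u)]\,w_2\,x_1=x_1\,\Phi(x\otimes w\otimes u).
\]
By linearization in $u$, this also holds for $u=v$. As
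$w\otimes v=\lambda(w\otimes z)$, we conclude that
\[
y_2\br{r_{12}(w)}{z_3}\,x_1=x_1y_2z_3\;\Phi\big(x\otimes\lambda(w\otimes z)\big).
\]
By linearization in $w$, we may take $w=\hr(x,y)$ here. So the last term of
\eqref{three} is $x_1y_2z_3\,\Phi(G(x,y,z))$. By Lemma~\ref{omega}(iii), the
renumbering $1\mapsto2\mapsto3\mapsto1$ of the legs turns $\Phi$ into $\Phi P$.
Summing over the three cyclic substitutions gives \eqref{J}.

We now prove \eqref{T}. We have $\Tri E=\sum_iP^i(\digamma E)P^{-i}$, and $P$ is
an algebra automorphism of $A^{\otimes3}$ commuting with $\partial$. So it is
enough to show that
\begin{equation}\label{F}
\digamma E(x\otimes y\otimes z)=(y\otimes z\otimes x)\;\partial\,G(x,y,z).
\end{equation}
Define $K:A^{\otimes5}\to A^{\otimes3}$ on group-like points by
\[
K(x\otimes y\otimes z\otimes w\otimes v)=yw^{-1}x\otimes zv^{-1}w\otimes v
=(y\otimes z\otimes x)\;\partial(x\otimes w\otimes v).
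\]
By Lemma~\ref{yoneda}, the outer expressions remain equal when $w\otimes v$ is
replaced by any point of $A\otimes A$. Hence the right-hand side of \eqref{F} is
\[
K\big(x\otimes y\otimes z\otimes\lambda(\hr(x,y)\otimes z)\big).
\]
Take generic $x,y,z$ and evaluate this point at $\alpha\otimes\beta\otimes\gamma$.
The result is the tensor in \eqref{digamma}, with a sign whose exponent has three
contributions:
\begin{itemize}
\item $|\alpha''||\beta'|+|\alpha''\beta''||\gamma'|$, from the comultiplication
of $A^{\otimes3}$;
\item $n|\alpha''|+n|\omega|\equiv n|\beta''|_n$, from applying the map
$\lambda(\hr\otimes\id)$, of even degree, to
$\alpha''\otimes\beta''\otimes\gamma''$;
\item $|\alpha'||\beta'|+|\alpha'\gamma'||\omega'|+|\omega''||\nu'|$, from $K$,
which reorders $\alpha',\beta',\gamma',\omega',\omega'',\nu',\nu''$ as
$\beta',\omega',\alpha',\gamma',\nu',\omega'',\nu''$.
\end{itemize}
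Their sum is congruent to $\kappa+n|\beta|_n$ modulo $2$. So the result is
$\digamma E(\alpha\otimes\beta\otimes\gamma)$, which proves \eqref{F}.
\end{proof}

\subsection{Remarks}

1. If $\phi=0$, then \eqref{J} gives the Jacobi identity for every antisymmetric
Fox pairing. This is the case when $B$ is cocommutative, so we also recover
\cite[Theorem 6.2]{MT}.

2. Let $A$ be ungraded and $n=0$. The pairing $\rho$ is called
\emph{quasi-Poisson} in \cite[Section 10.2]{MT} when $\Tri$ is given by a certain
sum of eight terms. At group-like points, this sum is the expansion of
\[
(y\otimes z\otimes x)\;\partial\big((1-x)\otimes(1-y)\otimes(1-z)\big).
\]
In this case, Lemma~\ref{key} and \eqref{factor} give
\[
J=x_1y_2z_3\;\Phi\big((1-x)\otimes(1-y)\otimes(1-z)\big)=[x_1,[y_2,[z_3,\phi]]]
\]
for any balanced biderivation. For $\bullet=\bullet_t$, we have
$\phi(b\otimes c\otimes d)=-(\bar b\,[\bar c,\bar d])(t)$, and this formula is the
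quasi-Jacobi identity of \cite[Theorem 10.1]{MT} on the generators of $A_B$.

\end{document}
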